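\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathscr{B}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
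\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Mean Lindel\"of Hypothesis via a Single Poisson Summation]{Mean Lindel\"of Hypothesis on Bianchi Manifolds via a Single Poisson Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mean Lindel\"of bound of Li and Qi for the second moment of symmetric square $L$-functions on Bianchi manifolds. It uses one Poisson summation and the quadratic large sieve, and needs neither Gauss sums nor stationary phase. It also improves the dependence on $s$ from $|s|^{12}$ to $|s|^{6}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an imaginary quadratic field $F$ of class number one, with ring of integers $\CO$, and put $\varGamma=\SL_2(\CO)$. Choose an orthonormal basis $\CB$ of Hecke--Maass cusp forms on the Bianchi manifold $\varGamma\backslash\BH^3$, and write the Laplace eigenvalue of $f\in\CB$ as $1+4t_f^2$. The mean Lindel\"of hypothesis for the symmetric square $L$-functions is the estimate
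\begin{equation}\label{eq: MLH}
\sum_{T\leqslant t_f\leqslant 2T}|L(s,\Sym f)|^2\ll |s|^{A}T^{3+\eps},\qquad \mathrm{Re}(s)=\frac12,
\end{equation}
for some constant $A$.

Its interest comes from the prime geodesic theorem $\pi_{\varGamma}(x)=\mathrm{li}(x^2)+E_{\varGamma}(x)$, for which Sarnak \cite{Sar} obtained $E_{\varGamma}(x)\ll x^{5/3+\eps}$ in 1983. For $F=\BQ(i)$, Koyama \cite{Koy} showed in 2001 that \eqref{eq: MLH} would lower the exponent to $11/7$. In 2022, Balog et al.\ \cite{BBCL} showed that \eqref{eq: MLH} and Nelson's Weyl bound \cite{Nel} would give $36/23$.

Still for $F=\BQ(i)$, the estimate \eqref{eq: MLH} was proved with the exponents $4$, $11/3$, and $7/2$ in place of $3$ in \cite{BCCFL}, \cite{BF}, and \cite{Qi2} respectively. In 2026, Li and Qi \cite{LQ} established \eqref{eq: MLH} itself, for every $F$ and with $A=12$. The purpose of this paper is to give a simpler proof of their theorem, in a slightly stronger form.

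\begin{thm}\label{thm: main}
For $\eps>0$, $T\geqslant1$, and $\mathrm{Re}(s)=1/2$, we have
\begin{equation*}
\sum_{T\leqslant t_f\leqslant 2T}|L(s,\Sym f)|^2\ll_{\eps}|s|^{6}T^{3+\eps}.
\end{equation*}
\end{thm}

\begin{remark}
For $F=\BQ(i)$, Theorem \ref{thm: main} yields $E_{\varGamma}(x)\ll x^{36/23+\eps}$ by \cite{BBCL,Nel} (see also \cite[\S 6]{BF}). Li and Qi state this consequence for every $F$, on the ground that the argument of \cite{BBCL} should carry over. Theorem \ref{thm: main} supplies the same input for that deduction, which is not re-examined here.
\end{remark}

By the approximate functional equation, Theorem \ref{thm: main} will follow from a mean value estimate for smooth sums of Hecke eigenvalues $\lambda_f(n^2)$.

\begin{prop}\label{prop: main}
Let $T$ be large, $1\leqslant X\leqslant 2T$, and $1\leqslant N\leqslant XT^{2+\eps}$. Let $W\in C^\infty(\BC)$ be supported on $\sqrt N/2\leqslant|z|\leqslant2\sqrt N$, and suppose that its partial derivatives of order $j$ are $O_j((X/\sqrt N)^j)$ for all $j\geqslant0$. Then
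\begin{equation}\label{eq: prop}
\sum_{T\leqslant t_f\leqslant2T}\frac1{L(1,\Sym f)}\bigg|\sum_{n\in\CO}\lambda_f(n^2)W(n)\bigg|^2\ll X^6NT^{3+O(\eps)}.
\end{equation}
\end{prop}

Like the proof in \cite{LQ}, which follows Khan and Young \cite{KY}, ours begins with the Kuznetsov formula and ends with the quadratic large sieve of Heath-Brown. The difference lies between these two steps. Li and Qi apply Poisson summation to both variables of the Kloosterman sum $S(m^2,n^2;c)$. They evaluate the resulting exponential sum by Gauss sums, with a passage to level $16$ and a case-by-case study of the primes above $2$. They treat the resulting oscillatory integral by stationary phase and Weil's identity, and they apply the large sieve through a second moment of quadratic Hecke $L$-functions. None of these steps is needed here.

We apply Poisson summation to $n$ alone. If $k$ is the dual variable, then for odd square-free $c$ the exponential sum is a multiple of the Jacobi symbol
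\[
\leg{k^2-4m^2}{c}=\leg uc\leg vc,\qquad u=k+2m,\quad v=k-2m,
\]
so it is already bilinear. Our main observation is that the Fourier integral factors in the same coordinates. By an exact change of variable, it is an average over small shifts $\eta$ of
\[
\frac1{|u-\eta|\,|v-\eta|}\,G\Big(\frac{u-\eta}{v-\eta}\Big),
\]
where $G$ is independent of $c$, and is a superposition of characters of $\BC^\times$ of total mass $O(T^3\log T)$. Suppose for simplicity that $X=1$. Then $c$, $u$, $v$ have norm at most about $N$, and the large sieve gives at once a bound of about $T^3N$, the size of the diagonal.

Two of the ingredients are borrowed from earlier work. That one Poisson summation leads to the coefficients of Zagier's $L$-series \cite{Zag} at $k^2-4m^2$ was used over $\BZ[i]$ by Balkanova and Frolenkov \cite{BF}, who then bounded each $L$-series by subconvexity. The coordinates $k\pm2m$ appear in Frolenkov's proof \cite{Fro} of the theorem of Khan and Young, where their product becomes the variable of a Vorono\"i formula of half-integral weight. Here the two factors are kept apart.

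\subsection*{Notation}
We fix $0<\eps<1/10$ and let $A>0$ be arbitrary. Implied constants may depend on $F$, $\eps$, $A$, and the constants in the hypothesis on $W$; there are only nine fields $F$. We write $U\lesssim V$ for $U\ll T^{O(\eps)}V$, with an absolute constant in the exponent. A quantity is negligible if it is $O(T^{-A})$ for every $A$.

\section{Preliminaries}

\subsection{Basic Notation}
Let $d_F$ be the discriminant of $F$, $\delta=\sqrt{d_F}$, and $\RN$ the norm. Gothic letters denote non-zero ideals of $\CO$, with $\frp$ prime, and `odd' means coprime to $2$. Put $e[z]=\exp(2\pi i(z+\bar z))$ and
\[
S(m,n;c)=\sumst_{a\,(\mathrm{mod}\,c)}e\Big[\frac{am+\bar an}{\delta c}\Big],\qquad a\bar a\equiv1\ (\mathrm{mod}\,c).
\]
The measure on $\BC$ is twice the Lebesgue measure, and $\widehat\Psi(\xi)=\int_{\BC}\Psi(z)e[\xi z]\nd z$. For $\Psi\in C_c^\infty(\BC)$, the Poisson summation formula reads
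\begin{equation}\label{eq: Poisson}
\sum_{n\equiv x\,(\mathrm{mod}\,c)}\Psi(n)=\frac1{|\delta|\RN(c)}\sum_{k\in\CO}e\Big[-\frac{kx}{\delta c}\Big]\widehat\Psi\Big(\frac k{\delta c}\Big).
\end{equation}

\subsection{The Quadratic Large Sieve}
A superscript $\flat$ restricts a sum to odd square-free ideals or elements.

\begin{lem}[Heath-Brown \cite{HB}, Goldmakher--Louvel \cite{GL}]\label{lem: HB}
For $Z\geqslant1$ and any complex numbers $a_n$,
\[
\sumf_{\RN(\frq)\leqslant Z}\bigg|\ \sumf_{\RN(n)\leqslant Z}a_n\leg n\frq\bigg|^2\ll Z^{1+\eps}\sumf_{\RN(n)\leqslant Z}|a_n|^2.
\]
\end{lem}

In \cite[Theorem 1.1]{GL} this is stated for characters $\chi_{(n)}$ indexed by ideals. By their construction in \cite[\S 2]{GL}, we have $(n/\frq)=(\epsilon/\frq)\chi_{(n)}(\frq)$ with $\epsilon=\epsilon(n)$ in the finite group $\CO[1/2]^\times/\CO[1/2]^{\times2}$. The form above follows on splitting the $n$-sum according to $\epsilon$. The square-free condition on $n$ is removed in the usual way (cf.\ \cite[Corollary 3]{HB}).

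\begin{cor}\label{cor: HB}
If $Z\geqslant1$ and $|a_n|\leqslant1/|n|$, then
\[
\sumf_{\RN(\frq)\leqslant Z}\bigg|\sum_{0<\RN(n)\leqslant Z}a_n\leg n\frq\bigg|^2\ll Z^{1+2\eps}.
\]
\end{cor}

\begin{proof}
Write $n=dl^2n'$, where $n'$ is odd and square-free, $d\mid2$ is square-free, and $d$, $l$ run over fixed generators of ideals. For given $d$ and $l$, the sum of $|a_{dl^2n'}|^2$ is $O(\RN(l)^{-2}\log2Z)$. By Minkowski's inequality and Lemma \ref{lem: HB}, the left-hand side is therefore $O(Z^{1+\eps}\log^3 2Z)$.
\end{proof}

\subsection{Symmetric Square $L$-Functions}
For $f\in\CB$, either $t_f\geqslant0$ or $t_f$ is imaginary with $|t_f|<1/2$. By Weyl's law \cite{EGM}, there are $O(T^3)$ forms with $|t_f|\leqslant2T$. The Hecke eigenvalue $\lambda_f(n^2)$ is real, depends only on the ideal $(n)$, and is trivially $O(\RN(n)^2)$. By \cite{GJ}, the function
\[
L(s,\Sym f)=\zeta_F(2s)\sum_{(n)}\frac{\lambda_f(n^2)}{\RN(n)^s}
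\]
is entire. So is its product with
\[
\gamma_f(s)=(|\delta|/2\pi)^{3s}\,\Gamma(s)\Gamma(s+2it_f)\Gamma(s-2it_f),
\]
and this product is invariant under $s\to1-s$. For $t_f\geqslant1$ and $\mathrm{Re}(s)=1/2$, we have the standard bounds (see \cite{Mol}; the second is the convexity bound)
\begin{equation}\label{eq: convexity}
0<L(1,\Sym f)\ll t_f^{\eps},\qquad L(s,\Sym f)\ll(|s|+t_f)^{3/2+\eps}.
\end{equation}

\subsection{The Kuznetsov Formula}
Define the Bessel kernel
\[
\boldsymbol J_{\nu}(z)=\frac{2\pi^2}{\sin2\pi\nu}\big(J_{-2\nu}(4\pi z)J_{-2\nu}(4\pi\bar z)-J_{2\nu}(4\pi z)J_{2\nu}(4\pi\bar z)\big).
\]
For real $t$ and $z\neq0$, it has the absolutely convergent representation \cite[Theorem 12.1]{BMo}
\begin{equation}\label{eq: kernel}
\boldsymbol J_{it}(z)=4\pi\int_{\BR}e^{4itr}J_0\big(4\pi|ze^r+\bar ze^{-r}|\big)\nd r.
\end{equation}
We quote the spherical Kuznetsov formula for $\varGamma$ from \cite[Theorem 6.1]{BMi} and \cite[Theorem 11.3.3]{LG}, in the case of square indices.

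\begin{lem}\label{lem: Kuznetsov}
Let $h$ be an even entire function with Gaussian decay in horizontal strips. For non-zero $m,n\in\CO$,
\begin{multline*}
\sum_{f\in\CB}\frac{\lambda_f(m^2)\lambda_f(n^2)}{L(1,\Sym f)}h(t_f)+\kappa_1\int_{\BR}\frac{\tau_{it}(m^2)\tau_{it}(n^2)}{|\zeta_F(1+2it)|^2}h(t)\nd t\\
=\kappa_2\,\mathbf 1_{(m)=(n)}\int_{\BR}h(t)t^2\nd t+\kappa_3\sum_{c\neq0}\frac{S(m^2,n^2;c)}{\RN(c)}H\Big(\frac{mn}{\delta c}\Big),
\end{multline*}
where $\kappa_1,\kappa_2,\kappa_3>0$ depend only on $F$, $\tau_{it}(n)=\sum_{\mathfrak{ab}=(n)}\RN(\mathfrak a/\mathfrak b)^{it}$ is real, and
\[
H(z)=\int_{\BR}h(t)\boldsymbol J_{it}(z)t^2\nd t.
\]
\end{lem}

\section{Initial Reductions}

\subsection{Deduction of Theorem \ref{thm: main}}
This step is standard (cf.\ \cite{IM,LQ}). By \eqref{eq: convexity} and Weyl's law, we may assume that $T$ is large and $|s|\leqslant T$. Set $X=|s|+\log T$ and let $T\leqslant t_f\leqslant2T$. The functional equation gives
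\[
L(s,\Sym f)=L_0(s)+\frac{\gamma_f(1-s)}{\gamma_f(s)}L_0(1-s),
\]
\[
L_0(s)=\frac1{2\pi i}\int_{(3)}L(s+\nu,\Sym f)\frac{\gamma_f(s+\nu)}{\gamma_f(s)}e^{\nu^2}\frac{\nd\nu}\nu.
\]
Since $1-s=\bar s$, we have $|L(s,\Sym f)|\leqslant2|L_0(s)|$. For fixed $\mathrm{Re}(\nu)>0$, Stirling's formula bounds the ratio $\gamma_f(s+\nu)/\gamma_f(s)$ by $O((XT^2)^{\mathrm{Re}(\nu)}e^{O(|\nu|)})$.

Expand the $n$-sum in $L(s+\nu,\Sym f)$ and insert a smooth partition of unity $\sum_NV(|n|/\sqrt N)$, where $N=1,4,16,\dots$ and $V$ is supported on $[1/2,2]$. The terms with $N>XT^{2+\eps}$ contribute $O(1)$, as one sees by moving the contour far to the right. In the other terms, move it to $\mathrm{Re}(\nu)=\eps$ and truncate it at $|\mathrm{Im}(\nu)|=\log T$, with a negligible error. By Cauchy--Schwarz,
\[
|L(s,\Sym f)|^2\lesssim1+\sum_{N\leqslant XT^{2+\eps}}\frac1N\int_{-\log T}^{\log T}\bigg|\sum_{n}\lambda_f(n^2)W_{N,y}(n)\bigg|^2\nd y,
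\]
where $W_{N,y}(z)=V(|z|/\sqrt N)(|z|^2/N)^{-s-\eps-iy}$. These weights are independent of $f$ and satisfy the hypothesis of Proposition \ref{prop: main} uniformly. Theorem \ref{thm: main} now follows from Proposition \ref{prop: main}, the first bound in \eqref{eq: convexity}, and Weyl's law.

The rest of the paper is the proof of Proposition \ref{prop: main}.

\subsection{The Spectral Weight}
Let $J=\lceil20/\eps\rceil$. As in \cite{BF}, we use a weight with zeros on the imaginary axis. Put
\[
h(t)=e^{-t^2/T^2}\prod_{j=1}^J\frac{4t^2+j^2}{T^2},\qquad g(r)=2\int_{\BR}h(t)t^2e^{4itr}\nd t.
\]
Then $h\geqslant0$ on the whole spectrum, $h\gg1$ on $[T,2T]$, and
\begin{equation}\label{eq: g}
g(r)=T^3p(Tr)e^{-4T^2r^2},
\end{equation}
where $p$ is an even polynomial of degree $2J+2$ with bounded coefficients. From now on, $w=r+i\omega$ ranges over the cylinder $\BC/2\pi i\BZ$.

\begin{lem}\label{lem: H}
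For $z\neq0$ we have
\begin{equation}\label{eq: H}
H(z)=\iint g(r)\,e[2z\cosh w]\,\nd r\,\nd\omega,\qquad H(z)\ll T^2(|z|/T)^{2J+2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq: kernel},
\[
H(z)=2\pi\int_{\BR}g(r)J_0\big(4\pi|ze^r+\bar ze^{-r}|\big)\nd r.
\]
As $\mathrm{Re}(2z\cosh w)=\mathrm{Re}((ze^r+\bar ze^{-r})e^{i\omega})$, the identity follows from Bessel's integral for $J_0$. Next, the Bessel function above equals $B(\mathrm{Re}(z)^2+|z|^2\sinh^2r)$, where each derivative of $B(y)=J_0(8\pi\sqrt y)$ is bounded on $y\geqslant0$. Since $h(t)t^2$ vanishes at $t=ij/2$ for all integers $|j|\leqslant J$, Fourier inversion shows that $g(r)$ is orthogonal to $e^{2jr}$ for these $j$, and hence to $\sinh^{2j}r$ for $0\leqslant j\leqslant J$. Taylor's formula for $B$ at $\mathrm{Re}(z)^2$ thus gives
\[
H(z)\ll\int_{\BR}|g(r)|\,|z\sinh r|^{2J+2}\nd r\ll T^2(|z|/T)^{2J+2}.\qedhere
\]
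\end{proof}

\subsection{Application of Kuznetsov}
By positivity, we may insert $h(t_f)$ in \eqref{eq: prop}, extend the sum to $\CB$, and add the continuous spectrum. We then open the square and apply Lemma \ref{lem: Kuznetsov}. The diagonal is $O(NT^3)$. Set
\[
C=N^2T^{\eps-2}.
\]
By Lemma \ref{lem: H} and the trivial bound $|S(m^2,n^2;c)|\leqslant\RN(c)$, the moduli with $\RN(c)>C$ contribute
\[
\ll N^2T^{2-\eps(J+1)}\sum_{\RN(c)>C}(C/\RN(c))^{J+1}\ll N^2C^2T^{-18}\ll1.
\]
It remains to prove that
\begin{equation}\label{eq: goal}
\Sigma=\sum_{0<\RN(c)\leqslant C}\ \sum_{m,n}\overline{W(m)}W(n)\frac{S(m^2,n^2;c)}{\RN(c)}H\Big(\frac{mn}{\delta c}\Big)\lesssim X^6NT^3.
\end{equation}

\section{Application of Single Poisson}

For $k,m\in\CO$ and $D=k^2-4m^2$, let $\rho_{\frc}(D)$ be the number of roots of
\[
Q(x)=x^2+kx+m^2
\]
modulo $\frc$. The substitution $y=2x+k$ gives
\begin{equation}\label{eq: rho}
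\rho_{\frc}(D)=\#\{y\ (\mathrm{mod}\,2\frc):y^2\equiv D\ (\mathrm{mod}\,4\frc)\};
\end{equation}
note that $x=(y-k)/2$ is integral for every such $y$, because $Q(x)=(y^2-D)/4\in\CO$. Define
\[
R_{\frc}(D)=\sum_{\frd\mid\frc}\mu(\frc/\frd)\rho_{\frd}(D).
\]
Both $\rho_{\frc}(D)$ and $R_{\frc}(D)$ are multiplicative in $\frc$. On opening the Kloosterman sum, substituting $x\to-ax$, and evaluating the Ramanujan sum over $a$, we obtain the known identity (cf.\ \cite[\S 2]{BF})
\[
\sum_{x\,(\mathrm{mod}\,c)}S(m^2,x^2;c)\,e\Big[-\frac{kx}{\delta c}\Big]=\sum_{x\,(\mathrm{mod}\,c)}\ \sumst_{a\,(\mathrm{mod}\,c)}e\Big[\frac{aQ(x)}{\delta c}\Big]=\RN(c)R_{(c)}(D).
\]

Now apply \eqref{eq: Poisson} to the $n$-sum in \eqref{eq: goal}, using the formula for $H$ in \eqref{eq: H}. The map
\[
(k,m)\mapsto(u,v)=(k+2m,\,k-2m)
\]
is a bijection from $\CO^2$ onto the pairs with $u\equiv v\ (\mathrm{mod}\,4)$, and $D=uv$. Hence
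\begin{equation}\label{eq: after Poisson}
\Sigma=\frac1{|\delta|}\sum_{0<\RN(c)\leqslant C}\frac1{\RN(c)}\sum_{u\equiv v\,(\mathrm{mod}\,4)}\overline W\Big(\frac{u-v}4\Big)R_{(c)}(uv)\,I_c(u,v),
\end{equation}
where
\begin{equation}\label{eq: I}
I_c(u,v)=\iint g(r)\,\widehat W\Big(\frac{k+2m\cosh w}{\delta c}\Big)\nd r\,\nd\omega.
\end{equation}

\section{Estimates for the Exponential Sum}

We need one pointwise and one bilinear estimate for $R_{\frc}$. Let $Z\geqslant1$.

\begin{lem}\label{lem: trivial}
Uniformly in $D=k^2-4m^2$, including $D=0$,
\[
\sum_{\RN(\frc)\leqslant Z}\frac{|R_{\frc}(D)|}{\RN(\frc)}\ll\log^42Z.
\]
\end{lem}

\begin{lem}\label{lem: bilinear}
Let $\alpha_u$ and $\beta_v$ be supported on non-zero integers of norm at most $Z$, with $|\alpha_u|\leqslant1/|u|$ and $|\beta_v|\leqslant1/|v|$. Then
\[
\sum_{\RN(\frc)\leqslant Z}\bigg|\sum_{u\equiv v\,(\mathrm{mod}\,4)}\alpha_u\beta_vR_{\frc}(uv)\bigg|\ll Z^{1+O(\eps)}.
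\]
\end{lem}

\subsection{Local Calculation}
Let $P=\RN(\frp)$, $j\geqslant1$, and $l=\min\{\ord_{\frp}D,j\}$. For odd $\frp$ it is clear that
\begin{equation}\label{eq: prime}
R_{\frp}(D)=\leg D\frp.
\end{equation}
For every $\frp$, odd or not, we claim that
\begin{equation}\label{eq: local}
|R_{\frp^j}(D)|\leqslant2P^{\lfloor l/2\rfloor},\qquad\text{and}\qquad R_{\frp^j}(D)=0\ \text{ if }\ l<j-1.
\end{equation}

Suppose that $Q$ has a root $x_0$ modulo $\frp^j$, and put $b=Q'(x_0)$. Modulo $\frp^j$ we have $b^2\equiv D$ and $Q(x_0+y)\equiv y(y+b)$. If $l=j$, then $y(y+b)\equiv0$ exactly when $2\ord_{\frp}y\geqslant j$, so there are $P^{\lfloor j/2\rfloor}$ roots. If $l<j$, then $l=2\ord_{\frp}b$, and $y(y+b)\equiv0$ exactly when $y\equiv0$ or $-b$ modulo $\frp^{j-l/2}$, so there are $2P^{l/2}$ roots. In the latter case, Hensel's lemma provides a root modulo every power of $\frp$. Therefore $0\leqslant\rho_{\frp^j}(D)\leqslant2P^{\lfloor l/2\rfloor}$ in all cases, and $\rho_{\frp^j}(D)$ is independent of $j$ for $j>\ord_{\frp}D$. Since $R_{\frp^j}=\rho_{\frp^j}-\rho_{\frp^{j-1}}$, this proves \eqref{eq: local}.

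\subsection{Proof of Lemma \ref{lem: trivial}}
By \eqref{eq: local}, the sum is at most
\[
\prod_{\RN(\frp)\leqslant Z}\bigg(1+2\sum_{j\geqslant1}\RN(\frp)^{-\lceil j/2\rceil}\bigg)=\prod_{\RN(\frp)\leqslant Z}\bigg(1+\frac4{\RN(\frp)-1}\bigg)\ll\log^42Z.
\]

\subsection{Proof of Lemma \ref{lem: bilinear}}
Write $\frc=\frq\frr$, where $\frq$ is the product of the odd primes that divide $\frc$ exactly once. By \eqref{eq: prime},
\[
R_{\frc}(uv)=\leg u\frq\leg v\frq R_{\frr}(uv).
\]
Fix $\frr$. Call $u$ and $u'$ equivalent if $u'\equiv u\ (\mathrm{mod}\,4)$ and $u'\equiv x^2u\ (\mathrm{mod}\,4\frr)$ for some $x\in(\CO/4\frr)^\times$. The orbits of $(\CO/4\frr)^\times$ on $\CO/4\frr$ correspond to the divisors of $4\frr$, and the squares have index $O(\prod_{\frp\mid\frr}2)$ in this group. So there are $O(Z^{\eps})$ classes.

Restrict $u$ and $v$ to classes $\mathcal U$ and $\mathcal V$ that agree modulo $4$. Then the greatest common divisors $(a)=(u,\frr)$ and $(b)=(v,\frr)$ are constant, and so is $R_{\frr}(uv)$, by \eqref{eq: rho}. Write $u=an$. Since $\RN(\frq)\leqslant Z/\RN(\frr)\leqslant Z/\RN(a)$, Corollary \ref{cor: HB} applies with $Z/\RN(a)$ in place of $Z$ to the coefficients $|a|\alpha_{an}$, and gives
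\[
\sumf_{\RN(\frq)\leqslant Z/\RN(\frr)}\bigg|\sum_{u\in\mathcal U}\alpha_u\leg u\frq\bigg|^2\ll\frac{Z^{1+2\eps}}{\RN(a)^2}.
\]
The same holds for $v$ and $b$. By Cauchy--Schwarz in $\frq$, the triple $(\frr,\mathcal U,\mathcal V)$ contributes $O(Z^{1+2\eps}|R_{\frr}(uv)|/\RN(ab))$. Now $(uv,\frr)$ divides $(ab)$, and $l\geqslant j-1$ implies $\lceil l/2\rceil\geqslant\lfloor j/2\rfloor$. Hence \eqref{eq: local} yields
\[
\frac{|R_{\frr}(uv)|}{\RN(ab)}\leqslant\prod_{\frp^j\|\frr}2\,\RN(\frp)^{-\lfloor j/2\rfloor}.
\]
Here $j\geqslant2$ whenever $\frp$ is odd, so the sum of the right-hand side over $\frr$ is
\[
\ll\prod_{\RN(\frp)\leqslant Z}\bigg(1+\frac4{\RN(\frp)-1}\bigg)\ll\log^42Z.
\]
This proves the lemma.

\section{Formula for the Fourier Integral}

Let $\Delta$ be the Laplacian on $\BC$. By partial integration,
\begin{equation}\label{eq: W hat}
\widehat W(\xi),\ N^{-1}\Delta\widehat W(\xi)\ll N\big(1+\sqrt N|\xi|/X\big)^{-A}.
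\end{equation}
In particular, $\|\widehat W\|_1\ll X^2$ and $\|\Delta\widehat W\|_1\ll X^2N$. As $g$ is even, we may define a function $G$ on $\BC^\times$ by
\[
G\big(\tanh^2(w/2)\big)=g(r),\qquad G(1)=0.
\]

\begin{lem}\label{lem: I}
For $u\neq v$ we have
\begin{equation}\label{eq: I formula}
I_c(u,v)=\int_{\BC}\widehat W\Big(\frac\eta{\delta c}\Big)G\Big(\frac{u-\eta}{v-\eta}\Big)\frac{\nd\eta}{|u-\eta|\,|v-\eta|},
\end{equation}
and
\begin{equation}\label{eq: I bound}
I_c(u,v)\ll X^2NT.
\end{equation}
\end{lem}

\begin{lem}\label{lem: Mellin}
There is a complex measure $\sigma$ on the group of unitary characters $\chi$ of $\BC^\times$, of total variation $O(T^3\log T)$, such that
\[
G(z)=\int\chi(z)\,\nd\sigma(\chi),\qquad T^{-2}\leqslant|z|\leqslant T^2.
\]
\end{lem}

\subsection{Proof of Lemma \ref{lem: I}}
Since $m\neq0$, the map $w\mapsto\eta=k+2m\cosh w$ sends the cylinder onto $\BC$, with fibers $\{\pm w\}$. We have
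\[
u-\eta=-4m\sinh^2(w/2),\qquad v-\eta=-4m\cosh^2(w/2).
\]
Thus $(u-\eta)/(v-\eta)=\tanh^2(w/2)$ and $|\nd\eta/\nd w|^2=|u-\eta|\,|v-\eta|$, and \eqref{eq: I} becomes \eqref{eq: I formula}.

For \eqref{eq: I bound}, we transfer the Plancherel factor $t^2$ to the kernel (compare the treatment of the Bessel integral in \cite{Qi1}). We have $g=g_0''$, where
\[
g_0(r)=-\frac18\int_{\BR}h(t)e^{4itr}\nd t\ll T,
\]
and $g_0$, $g_0'$ have Gaussian decay. Write $g(r)=(\partial_r^2+\partial_\omega^2)g_0(r)$ in \eqref{eq: I} and integrate by parts. Since $\xi=\eta/\delta c$ is holomorphic in $w$, we obtain
\[
I_c(u,v)=\iint g_0(r)\,(\Delta\widehat W)(\xi)\,\Big|\frac{\nd\xi}{\nd w}\Big|^2\nd r\,\nd\omega\ll T\|\Delta\widehat W\|_1\ll X^2NT.
\]

\subsection{Proof of Lemma \ref{lem: Mellin}}
Write $z=e^{2(x+i\theta)}$ with $(x,\theta)\in\BR\times\BR/\pi\BZ$. If $\tanh(w/2)=e^{x+i\theta}$, then $e^w=(1+e^{x+i\theta})/(1-e^{x+i\theta})$, whence $\tanh r=\cos\theta/\cosh x$. Therefore
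\[
G(z)=T^3\Phi(Y\cos\theta),\qquad Y=T/\cosh x,
\]
where $\Phi(T\tanh r)=T^{-3}g(r)$, and $\Phi(y)=0$ for $|y|\geqslant T$. For $y=T\tanh r$ we have $\partial_y=T^{-1}\cosh^2r\,\partial_r$, so \eqref{eq: g} shows that $\Phi$ is smooth and
\[
\Phi^{(j)}(y)\ll_je^{-T^2r^2}\leqslant e^{-y^2}.
\]

Let $\psi(x)$ be a smooth function with bounded derivatives, equal to $1$ for $|x|\leqslant\log T$ and to $0$ for $|x|\geqslant1+\log T$. By Fourier inversion, it suffices to prove that the Fourier transform of $\phi(x,\theta)=\psi(x)\Phi(Y\cos\theta)$ has $L^1$-norm $O(\log T)$ on $\BR\times\BZ$.

On functions of $y=Y\cos\theta$, the operator $\partial_x$ acts as $-\tanh x\cdot y\partial_y$. Hence $(1-\partial_x^2)\phi=\Phi_x(Y\cos\theta)$, where $\Phi_x(y)$ and its first two derivatives in $y$ are $O((1+|y|)^{-2})$, uniformly in $x$. Since
\[
\int_0^\pi\frac{\nd\theta}{(1+Y|\cos\theta|)^2}\ll\frac1{1+Y},
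\]
the function $\theta\mapsto\Phi_x(Y\cos\theta)$ has $L^1$-norm $O(1/(1+Y))$, and its second derivative has $L^1$-norm $O(1+Y)$. Its Fourier coefficients $b_n(x)$ thus satisfy
\[
\sum_{n\in\BZ}|b_n(x)|\ll\sum_{n\in\BZ}\min\Big\{\frac1{1+Y},\frac{1+Y}{n^2}\Big\}\ll1.
\]
They vanish for $|x|\geqslant1+\log T$, so
\[
\sum_{n\in\BZ}\int_{\BR}|\widehat\phi(\nu,n)|\,\nd\nu\ll\int_{\BR}\frac{\nd\nu}{1+\nu^2}\int_{\BR}\sum_{n\in\BZ}|b_n(x)|\,\nd x\ll\log T.
\]

\section{Proof of Proposition \ref{prop: main}}

We now prove \eqref{eq: goal}, starting from \eqref{eq: after Poisson}. Set
\[
E=1+X\sqrt NT^{\eps-1},\qquad K=\sqrt NT^{2\eps},\qquad Z=XNT^{4\eps}.
\]
As $X\leqslant2T$ and $N\leqslant XT^{2+\eps}$, we have
\[
E\leqslant3\sqrt NT^{\eps},\qquad E^2\lesssim X^3,\qquad 2K\leqslant T^2,\qquad\max\{C,K^2\}\leqslant Z.
\]

\subsection{Truncation}
For $\RN(c)\leqslant C$, it follows from \eqref{eq: W hat} that
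\begin{equation}\label{eq: decay}
\widehat W(\eta/\delta c)\ll N\big(T^{\eps/2}|\eta|/E\big)^{-A}.
\end{equation}
Recall that $|m|\leqslant2\sqrt N$. If $\max\{|u|,|v|\}>K$, then $|k|>K/2$, and at each point of the integral \eqref{eq: I} we have either $|k+2m\cosh w|\geqslant|k|/2$ or $\cosh r\geqslant|k|/(8\sqrt N)$. Using \eqref{eq: decay} in the first case and \eqref{eq: g} in the second, we get $I_c(u,v)\ll NT^3(|k|/\sqrt N)^{-A}$. By Lemma \ref{lem: trivial}, the total contribution of these terms is negligible. So we may assume that $|u|,|v|\leqslant K$.

\subsection{Contribution from Small $u$ or $v$}
There are $O(E^2N)$ pairs $(u,v)$ with $\min\{|u|,|v|\}\leqslant2E$ and $|u-v|\leqslant8\sqrt N$. By \eqref{eq: I bound} and Lemma \ref{lem: trivial}, their contribution to \eqref{eq: after Poisson} is
\[
\lesssim E^2N\cdot X^2NT\lesssim X^5N^2T\lesssim X^6NT^3.
\]

\subsection{Application of the Large Sieve}
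We are left with the range
\begin{equation}\label{eq: range}
2E<|u|\leqslant K,\qquad2E<|v|\leqslant K.
\end{equation}
Insert \eqref{eq: I formula} into \eqref{eq: after Poisson}. The part of the integral with $|\eta|>E$ is negligible, by \eqref{eq: I} and \eqref{eq: decay}. For $|\eta|\leqslant E$ we have $1\leqslant|u|/2\leqslant|u-\eta|\leqslant T^2$, and likewise for $v$, so Lemma \ref{lem: Mellin} applies to $G((u-\eta)/(v-\eta))$. Moreover,
\[
\overline W\Big(\frac{u-v}4\Big)=\int_{\BC}\overline{\widehat W(\xi)}\,e[\xi u/4]\,e[-\xi v/4]\,\nd\xi.
\]
The variables $u$ and $v$ are now separated. For given $\eta$, $\xi$, $\chi$, their coefficients are
\[
\alpha_u=\frac{\chi(u-\eta)\,e[\xi u/4]}{|u-\eta|},\qquad\beta_v=\frac{\overline\chi(v-\eta)\,e[-\xi v/4]}{|v-\eta|}
\]
on the range \eqref{eq: range}, and zero elsewhere. They are independent of $c$, and satisfy $|\alpha_u|\leqslant2/|u|$ and $|\beta_v|\leqslant2/|v|$. By \eqref{eq: W hat} with $A=2$, we have for every $c\neq0$
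\[
\frac{\widehat W(\eta/\delta c)}{\RN(c)}\ll M(\eta)=\frac N{(1+\sqrt N|\eta|/X)^2},\qquad\int_{|\eta|\leqslant E}M(\eta)\,\nd\eta\ll X^2\log T.
\]
Up to a negligible error, the range \eqref{eq: range} therefore contributes
\[
\ll\int_{|\eta|\leqslant E}\int_{\BC}\int M(\eta)\,|\widehat W(\xi)|\sum_{\RN(\frc)\leqslant Z}\bigg|\sum_{u\equiv v\,(\mathrm{mod}\,4)}\alpha_u\beta_vR_{\frc}(uv)\bigg|\,\nd|\sigma|(\chi)\,\nd\xi\,\nd\eta.
\]
By Lemmas \ref{lem: bilinear} and \ref{lem: Mellin}, this is
\[
\lesssim X^2\cdot X^2\cdot T^3\cdot Z\lesssim X^5NT^3.
\]
This establishes \eqref{eq: goal}, and with it Proposition \ref{prop: main} and Theorem \ref{thm: main}. \qed

\end{document}
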